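# Testing Monotonicity of Boolean Functions in the Presence of Online Erasures and Corruptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotonicity testing of functions $f:\{0,1\}^d\to\{0,1\}$ when an adversary erases or corrupts $t$ values after every query. We show that the problem tolerates exponentially large $t$, and we find the cost of this resilience. For a small constant proximity parameter and $t\le 2^{c\sqrt d}$, we give an adaptive tester with $\widetilde O(\sqrt d+\log^2t)$ queries and a nonadaptive tester with $\widetilde O(\sqrt d\log t)$ queries. The dependence on $t$ is optimal in both cases, up to factors polylogarithmic in $d$. Thus, for $t$ up to $2^{d^{1/4}}$, an adaptive tester is essentially as efficient as the Khot–Minzer–Safra tester is with no adversary, whereas nonadaptive testers can be polynomially slower. Once $\log t$ exceeds $\sqrt d$ by a polylogarithmic factor, the query complexity is $2^{\widetilde\Theta(\log t/\sqrt d)}$, until testing becomes impossible at $t=2^{d-\widetilde\Theta(\sqrt d)}$. Our testers detect non-monotonicity statistically, without searching for a violated pair.

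## 1 Introduction

We determine how hard it is to test monotonicity of a Boolean function that is tampered with while it is being read. We work in the online model of Kalemaj, Raskhodnikova, and Varma [KRV23]. After answering each query, a *$t$-online-erasure* oracle may replace $t$ values of the input by $\perp$. A *$t$-online-corruption* oracle may replace them by arbitrary values. The oracle knows the input, the algorithm, and the past queries, but not future coin tosses.

A function $f:\{0,1\}^d\to\{0,1\}$ is *monotone* if $f(x)\le f(y)$ whenever $x\le y$ coordinatewise. It is *$\varepsilon$-far* from monotone if at least an $\varepsilon$ fraction of its values must be changed to make it monotone. A *$t$-online-erasure-resilient $\varepsilon$-tester* accepts monotone functions and rejects $\varepsilon$-far functions, each with probability at least $2/3$, against every $t$-online-erasure oracle. Corruption-resilient testers are defined in the same way. They are also erasure-resilient, since $\perp$ can be read as $0$.

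Kalemaj et al. found a sharp contrast between algebraic and order properties. Linearity and quadraticity are testable with online erasures. Sortedness of sequences and the Lipschitz property are not testable with any number of queries, even for $t=1$. Later work obtained optimal or nearly optimal bounds on the algebraic side, for linearity [BKMR24], low-degree polynomials [MZ24, KMZ26], and group homomorphisms [KMNR25]. We treat the central problem on the other side, Boolean monotonicity, introduced in [GGLRS00].

To see the difficulty, recall that the standard testers query a pair $x\le y$ and reject if $f(x)>f(y)$. Once $x$ is queried, the oracle can erase the Hamming ball of radius about $\log t/\log d$ around it. One might respond by using distant pairs. However, some halfspaces are far from monotone even though only a $2^{-\Omega(r)}$ fraction of comparable pairs at distance $r$ are violated. A different kind of tester is needed.

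**Comparison to related work.** With no adversary, Khot, Minzer, and Safra [KMS18] gave a nonadaptive tester with $\widetilde O(\sqrt d/\varepsilon^2)$ queries. For constant $\varepsilon$, nonadaptive testers need $\widetilde\Omega(\sqrt d)$ queries [CWX17]. For every $\gamma>0$, adaptive testers need $\Omega(d^{1/2-\gamma})$ queries for some constant $\varepsilon$ [CCCPS25]. Offline erasures were studied in [PRW22]. We know of no earlier bounds specific to this problem in the online model. Testers that use only uniform samples are automatically resilient, but they need $2^{\Omega(\sqrt d/\varepsilon)}$ samples [Bla24].

### 1.1 Our results

Throughout, $t\ge2$, $d$ is sufficiently large, and $\log$ has base 2. The notation $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hides factors polylogarithmic in $d$. Our upper bounds hold for corruptions, even if the oracle may save its budget for later, as in [BKMR24]. Our lower bounds hold for erasures.

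**Testers.** Our main result is that polynomially many queries suffice against an exponentially large budget.

**Theorem 1.1.** *There is a constant $c>0$ such that, whenever $\log(td)\le c\,\varepsilon\sqrt d$, monotonicity of functions $f:\{0,1\}^d\to\{0,1\}$ has*

1. *an adaptive $t$-online-corruption-resilient $\varepsilon$-tester with $\widetilde O\big((\sqrt d+\log^2t)/\varepsilon^2\big)$ queries;*
2. *a nonadaptive $t$-online-corruption-resilient $\varepsilon$-tester with $\widetilde O\big(\sqrt d\,\log t/\varepsilon^2\big)$ queries.*

Some restriction on $\varepsilon$ is necessary. For $\varepsilon$ below a small multiple of $1/\sqrt d$, one erasure per query rules out testing (Remark 4.1).

**Lower bounds.** The dependence on $t$ is optimal in both parts of Theorem 1.1.

**Theorem 1.2.** *There is a constant $\varepsilon_0>0$ such that, if $\log^7d\le\log t\le\sqrt d$, then every $t$-online-erasure-resilient $\varepsilon_0$-tester for monotonicity makes $\widetilde\Omega(\log^2t)$ queries. If it is nonadaptive, it makes $\widetilde\Omega(\sqrt d\log t)$ queries.*

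In particular, adaptivity gives a polynomial advantage. At $t=2^{d^{1/4}}$, it reduces the number of queries from $\widetilde\Theta(d^{3/4})$ to $\widetilde O(\sqrt d)$.

Our testers have 2-sided error. For nonadaptive testers, this is unavoidable.

**Proposition 1.3.** *For $t\le2^d$, every nonadaptive, 1-sided error, $t$-online-erasure-resilient $\varepsilon_0$-tester for monotonicity makes $\Omega(t^{c/\log d})$ queries, where $c>0$ is a constant.*

**Large budgets.** The limit on $t$ in Theorem 1.1 marks a real transition.

**Theorem 1.4.** *There are constants $c,C>0$ such that the following hold for $C\log^2d/\sqrt d\le\varepsilon\le c$. Let $\xi=\log t/(\varepsilon\sqrt d)$.*

1. *If $\log t\le d-C\sqrt d\log^2d/\varepsilon$, there is a nonadaptive $t$-online-corruption-resilient $\varepsilon$-tester for monotonicity with $2^{O((1+\xi)\log^2d)}$ queries.*
2. *If $t\le2^d$, every $t$-online-erasure-resilient $\varepsilon$-tester makes $\Omega(2^{c\xi/\log d})$ queries.*
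3. *If $\log t\ge d-c\sqrt d/\varepsilon$, no $t$-online-erasure-resilient $\varepsilon$-tester exists.*

For small constant $\varepsilon$, our results and the standard-model lower bounds give the following picture, for erasures and corruptions alike.

| $\log t$ | Adaptive | Nonadaptive |
|---|---|---|
| at most $d^{1/4}$ | $\widetilde O(\sqrt d)$, exponent optimal by [CCCPS25] | $\widetilde\Theta(\sqrt d\log t)$ |
| $d^{1/4}$ to $c\varepsilon\sqrt d$ | $\widetilde\Theta(\log^2t)$ | $\widetilde\Theta(\sqrt d\log t)$ |
| $\sqrt d\log^2d$ to $d-\widetilde\Theta(\sqrt d)$ | $2^{\widetilde\Theta(\log t/\sqrt d)}$ | $2^{\widetilde\Theta(\log t/\sqrt d)}$ |
| at least $d-c\sqrt d$ | impossible | impossible |

### 1.2 The ideas behind our testers and lower bounds

**Checking averages.** Our testers choose random subcubes of dimension larger than $\log t$ and query uniform points in them. Such queries are unlikely to hit a manipulated value. Sampling inside a random subspace was used for low-degree testing in [MZ24, KMZ26]. Our task is to show that a few samples from a subcube can reveal non-monotonicity.

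We check two facts about monotone functions. They are constant on all but an $O(m/\sqrt d)$ fraction of subcubes of dimension $m$. In addition, their average over a subcube does not drop when a free coordinate changes from 0 to 1.

A function that passes the first check is close to its smoothing by noise of rate about $\varepsilon/\sqrt d$. If the function is far from monotone, so are the level sets of its smoothing. We apply the directed Talagrand inequality [KMS18, PRW22] to these level sets and get subcubes with noticeable drops. Passing to level sets follows [BRY14, CCRSW25], and the search over scales is a form of the work investment strategy of [BRY14].

The two checks also interact. A subcube with a drop is nonconstant, so the first check limits the number of subcubes with drops. This forces the drops to be large. An adaptive tester saves further by estimating drops only in subcubes it has found to be nonconstant.

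**Monotone functions that imitate noise.** Our oracle erases a ball around each query. We construct random monotone functions whose values at well-separated points look like independent biased coins. They are a continuous version of Talagrand's random DNFs [Tal96], which were brought to monotonicity testing in [BB16].

We let the biases follow a halfspace with a blurred boundary. As in [CST14, CDST15], the weights are drawn from two distributions with matching moments, only one of which has negative values. The blur lets us bound the information in each answer by a complex-analytic argument, which also applies to adaptive queries.

### 1.3 Conclusions and open questions

Boolean monotonicity, unlike sortedness, withstands very strong online adversaries. Several questions remain.

- For $\log t$ between $c\varepsilon\sqrt d$ and $\sqrt d\log^2d$, our upper bound is only quasipolynomial. Where exactly does polynomial query complexity end?
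- Can an adaptive 1-sided error tester make $\mathrm{poly}(d,\log t)$ queries in the presence of erasures?
- What is the optimal dependence on $\varepsilon$, and what happens for hypergrids and for unateness?

## 2 An online-corruption-resilient monotonicity tester

In this section, we prove Theorem 1.1. Let $L=\log d$. The hypothesis of the theorem implies $\varepsilon\ge1/\sqrt d$, which we assume throughout the section. We use two Chernoff bounds for a sum $X$ of independent indicators: $\Pr[X\le\mathbb EX/2]\le e^{-\mathbb EX/8}$, and $\Pr[X\ge H]\le2^{-H}$ for $H\ge6\,\mathbb EX$.

For $M\subseteq[d]$, the subcube $Q(M,z)$ consists of the points that agree with $z$ outside $M$. Coordinates in $M$ are *free*. Let $\mathcal Q_p$ be the distribution of $Q(M,z)$ when $z$ is uniform and $M$ contains each coordinate independently with probability $p$.

Let $T_ph(z)$ be the expected value of $h$ after each coordinate of $z$ is rerandomized independently with probability $p$. Let $D_ih(z)=h(z^{i\to0})-h(z^{i\to1})$, where $z^{i\to a}$ is $z$ with coordinate $i$ set to $a$. Then
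$$T_pT_{p'}=T_{p+p'-pp'}\qquad\text{and}\qquad D_iT_p=(1-p)T_pD_i.\tag{1}$$

The *drop* of $f$ on a subcube $Q$ along a free coordinate $i$ is
$$\beta_i(Q)=\mathbb E_{x\in Q}[D_if(x)]=\mathbb E_{x\in Q}[2(1-2x_i)f(x)].$$
Let $\beta(Q)$ be the largest drop, or $0$ if no coordinate is free. If $f$ is monotone, then $\beta(Q)\le0$. Finally, set
$$p_0=\frac{\varepsilon}{2000\sqrt d},\qquad g=T_{p_0}f,\qquad\Delta=\mathbb E_z|f(z)-g(z)|.$$
Note that $\Delta$ is the probability that $f$ differs on two independent uniform points of $Q\sim\mathcal Q_{p_0}$.

The analysis rests on the following structural theorem. Powers of two may have negative exponents.

**Theorem 2.1.** *There is a constant $c_1>0$ with the following property. Suppose $f$ is $\varepsilon$-far from monotone and $\Delta\le\varepsilon/12$. Then there is a power of two $k\in[1,d]$ such that, for every $p\in[1/d,p_0]$, some power of two $b\in[c_1/(L\sqrt k),1]$ satisfies*
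$$\Pr_{Q\sim\mathcal Q_p}[\beta(Q)\ge b]\ \ge\ \sigma(p,k,b):=\frac{c_1\varepsilon\min(pk,1)}{L^3\,b\sqrt k}.$$

The next lemma is a standard consequence of the bound on the total influence of monotone functions.

**Lemma 2.2.** *If $f$ is monotone and $p\le1/2$, then $f$ is nonconstant on $Q\sim\mathcal Q_p$ with probability at most $2p\sqrt d$.*

*Proof.* Let $F(\alpha)$ be the mean of $f$ when the coordinates are independently 1 with probability $\alpha$. The function is nonconstant on $Q$ exactly when it differs on the top and bottom points of $Q$. This has probability $F(\frac{1+p}2)-F(\frac{1-p}2)$. For $\alpha\in[1/4,3/4]$, Cauchy–Schwarz gives
$$F'(\alpha)=\frac{\mathrm{Cov}_\alpha(f(x),|x|)}{\alpha(1-\alpha)}\le\frac12\sqrt{\frac d{\alpha(1-\alpha)}}\le2\sqrt d.\qquad\square$$

**Algorithm 1** (An online-corruption-resilient monotonicity tester).

1. Let $m=2\log t+40L$. Run $\mathrm{Round}(p_0,1,\varepsilon/12)$.
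2. For all powers of two $k\in[1,d]$ and $b\in[c_1/(L\sqrt k),1]$, set $p=\min\{p_0,\max\{1/k,m/d\}\}$ and run $\mathrm{Round}(p,b,\sigma(p,k,b))$.
3. **Accept** if no round rejects.

$\mathrm{Round}(p,b,\sigma)$:

- **(a)** Draw $R=\lceil8L/\sigma\rceil$ subcubes from $\mathcal Q_p$ and query $4/b$ uniform points in each. Call a subcube *mixed* if both values were seen.
- **(b)** **Reject** if at least $H=12Rp\sqrt d+L$ subcubes are mixed.
- **(c)** If $\sigma\le100p\sqrt d$, query $N=\lceil320L/b^2\rceil$ fresh uniform points in each mixed subcube. Estimate each $\beta_i$ by the average of $2(1-2x_i)f(x)$ over these points. **Reject** if some estimate is at least $b/2$.

The nonadaptive version makes the queries of Step (c) in all $R$ subcubes and ignores the answers it does not need.

### 2.1 Proof of Theorem 2.1

For Boolean $h$, let $I_h^-(z)$ be the number of coordinates $i$ such that $z_i=0$, $h(z)=1$, and $h(z^{i\to1})=0$.

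**Theorem 2.3** (Directed Talagrand inequality [KMS18, PRW22]). *There is a constant $c_T\in(0,1]$ such that every Boolean $h$ that is $\eta$-far from monotone satisfies $\mathbb E_z\sqrt{I^-_h(z)}\ge c_T\eta$.*

Let $a_1(z)\ge\dots\ge a_d(z)$ be the numbers $\max(D_ig(z),0)$ in sorted order. Let $c_0=c_T/12$ and $\delta_k=c_0/(L\sqrt k)$. We first show that $g$ has many large drops.

**Lemma 2.4.** *If $f$ is $\varepsilon$-far from monotone and $\Delta\le\varepsilon/12$, then some power of two $k\in[1,d]$ satisfies*
$$\mathbb E_z\big[a_k(z)\,\mathbf 1\{a_k(z)\ge\delta_k\}\big]\ge\varepsilon\delta_k.$$

*Proof.* For $\theta\in[1/3,2/3]$, let $g_\theta=\mathbf 1\{g>\theta\}$. It differs from $f$ only where $|f-g|\ge1/3$, so on at most a $3\Delta\le\varepsilon/4$ fraction of points. Hence $g_\theta$ is $3\varepsilon/4$-far from monotone, and Theorem 2.3 gives
$$\mathbb E_z\int_{1/3}^{2/3}\sqrt{I^-_{g_\theta}(z)}\,d\theta\ge3c_0\varepsilon.\tag{2}$$

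Suppose $I^-_{g_\theta}(z)=n>0$. Then $0<g(z)-\theta\le a_k(z)$ for all $k\le n$. Let $\mathcal K$ be the set of powers of two in $[1,d]$. The elements of $\mathcal K$ that are at most $n$ sum to at least $n$, so their square roots sum to at least $\sqrt n$. Therefore
$$\sqrt{I^-_{g_\theta}(z)}\le\sum_{k\in\mathcal K}\sqrt k\cdot\mathbf 1\{0<g(z)-\theta\le a_k(z)\}.$$

The integral of the $k$-th indicator over $\theta$ is at most $a_k(z)$. If it is nonzero and $a_k(z)<\delta_k<1/6$, then $g(z)\in(1/3,5/6)$, and so $|f(z)-g(z)|>1/6$. This happens with probability at most $6\Delta\le\varepsilon/2$. Thus the left side of (2) is at most
$$\sum_{k\in\mathcal K}\sqrt k\,\Big(\mathbb E\big[a_k\mathbf 1\{a_k\ge\delta_k\}\big]+\frac{\varepsilon\delta_k}2\Big).$$
If the lemma failed, this would be less than $|\mathcal K|\cdot\frac{3c_0\varepsilon}{2L}\le3c_0\varepsilon$, contradicting (2). $\square$

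*Proof of Theorem 2.1.* Take $k$ from Lemma 2.4 and write $\delta=\delta_k$. Fix $p$, and choose $p'$ with $T_{p'}T_p=T_{p_0}$.

Consider the following experiment. Draw $z$ uniformly, and let $K$ consist of $k$ coordinates with the largest values of $D_ig(z)$. Obtain $y$ by rerandomizing each coordinate of $z$ with probability $p'$. Independently, put each coordinate in $M$ with probability $p$. Then $Q=Q(M,y)$ has distribution $\mathcal Q_p$.

Since $D_if$ does not depend on coordinate $i$, the identities (1) give
$$\mathbb E[\beta_i(Q)\mid z,\ i\in M]=T_{p'}T_pD_if(z)=\frac{D_ig(z)}{1-p_0}.$$
If $a_k(z)\ge\delta$ and $i\in K$, this is at least $a_k(z)$. Discarding the outcomes with $\beta_i<\delta/2$ reduces the expectation by at most $\delta/2\le a_k(z)/2$. By Lemma 2.4,
$$\mathbb E\sum_{i\in K\cap M}\beta_i(Q)\,\mathbf 1\{\beta_i(Q)\ge\delta/2\}\ \ge\ \frac{pk\,\varepsilon\delta}2.$$

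Let $Y_b$ be the number of $i\in K\cap M$ with $\beta_i(Q)\ge b$. The sum inside the expectation is at most $\sum_b2bY_b$, where $b$ ranges over the powers of two in $[\delta/4,1]$. There are at most $L$ of them, so one satisfies
$$\mathbb EY_b\ge\frac{pk\,\varepsilon\delta}{4bL}\ge d^{-3}.$$

We have $Y_b\le|K\cap M|$. This binomial variable exceeds $\Lambda=6pk+5L$ with probability at most $d^{-5}$. Also, $Y_b>0$ implies $\beta(Q)\ge b$. Hence $\mathbb EY_b\le\Lambda\Pr[\beta(Q)\ge b]+d^{-4}$, and
$$\Pr[\beta(Q)\ge b]\ge\frac{\mathbb EY_b}{2\Lambda}\ge\frac{\varepsilon\delta\min(pk,1)}{88\,bL^2}.$$
The theorem follows with $c_1=c_0/88$. $\square$

### 2.2 Proof of Theorem 1.1

The next lemma is the usual way to obtain resilience; see [KRV23, Lemma 1.8] and [MZ24, KMNR25].

**Lemma 2.5.** *Suppose an algorithm makes at most $q$ queries, each drawn with fresh coins uniformly from a previously determined set. Suppose that, with no adversary, all these sets have size at least $n$, except with probability $\eta$. Then a $t$-online-corruption oracle changes the acceptance probability by at most $\eta+tq^2/n$.*

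*Proof.* Run the algorithm with and without the adversary, using the same coins. The runs agree until a manipulated value is read. At most $tq$ values are ever manipulated, so a query from a set of size at least $n$ reads one with probability at most $tq/n$. $\square$

*Proof of Theorem 1.1.* For small $c$, we have $m/d\le p_0$. So every round has $p\in[m/d,p_0]$. There are $O(L^2)$ rounds, and each has $\sigma\le1$.

**Query complexity.** The first round makes $O(L/\varepsilon)$ queries. It skips Step (c), because $100p_0\sqrt d=\varepsilon/20$. For any other round, let
$$\Gamma=\frac1{\sigma b}=\widetilde\Theta\Big(\frac{\sqrt k}{\varepsilon\min(pk,1)}\Big).$$
Step (a) makes $\widetilde O(\Gamma)$ queries. The nonadaptive Step (c) makes $RN=\widetilde O(\Gamma/b)$ queries. The adaptive Step (c) makes at most $HN$ queries. It runs only when $\sigma\le100p\sqrt d$, and then $H=O(Rp\sqrt d)$. So it costs $\widetilde O(p\sqrt d\cdot\Gamma/b)$.

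Suppose $k<1/p_0$. Then $p=p_0$ and $\Gamma=\widetilde O(1/(\varepsilon p_0\sqrt k))$. Since $1/b=\widetilde O(\sqrt k)$, all three costs are $\widetilde O(\sqrt d/\varepsilon^2)$.

Suppose $k\ge1/p_0$. Then $p=\max\{1/k,m/d\}$ and $\Gamma=\widetilde O(\sqrt k/\varepsilon)=\widetilde O(\sqrt d/\varepsilon)$. If Step (c) runs, then $1/b=\Gamma\sigma\le100\,\Gamma p\sqrt d$. Its nonadaptive and adaptive costs are therefore
$$\widetilde O\big(kp\sqrt d/\varepsilon^2\big)\qquad\text{and}\qquad\widetilde O\big(kp^2d/\varepsilon^2\big),$$
respectively. Now $kp\le m$ and $kp^2d=\max\{d/k,\,km^2/d\}\le\max\{\sqrt d,m^2\}$. This gives both stated bounds. In particular, the total number of queries is $q\le d^3$.

**Correctness with no adversary.** By Hoeffding's inequality, an estimate in Step (c) has error at least $b/2$ with probability at most $2e^{-Nb^2/32}\le2e^{-10L}$. There are at most $d^4$ estimates. So, with probability $1-o(1)$, all of them have smaller error.

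Let $f$ be monotone. Then accurate estimates never cause rejection. By Lemma 2.2, the expected number of mixed subcubes in a round is at most $2Rp\sqrt d\le H/6$. Step (b) thus rejects with probability at most $2^{-H}\le1/d$ per round. The tester accepts with probability $1-o(1)$.

Let $f$ be $\varepsilon$-far from monotone. We use the following observation. If a subcube is mixed with probability at least $\sigma/2$, then at least $R\sigma/4$ subcubes are mixed, except with probability $e^{-L/2}$. When $\sigma>100p\sqrt d$, we have $R\sigma/4\ge H$, so Step (b) rejects.

If $\Delta>\varepsilon/12$, this observation applies to the first round. Otherwise, by Theorem 2.1, some round has $\Pr[\beta(Q)\ge b]\ge\sigma$. In a subcube with $\beta(Q)\ge b$, each of the values 0 and 1 has density at least $b/2$. Such a subcube is mixed with probability at least $1-2e^{-2}>1/2$.

If $\sigma>100p\sqrt d$, the observation applies to this round. If not, the same Chernoff bound shows that, with probability $1-o(1)$, some subcube with $\beta(Q)\ge b$ is mixed. Then Step (b) or Step (c) rejects.

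**Resilience.** Each subcube has dimension at least $m/2$, except with probability $e^{-m/8}\le d^{-7}$. Apply Lemma 2.5 with $n=2^{m/2}=td^{20}$ and $q\le d^3$. The adversary changes the acceptance probability by $o(1)$. $\square$

## 3 A lower bound for online-erasure-resilient monotonicity testing

In this section, we prove Theorem 1.2 and Proposition 1.3. Let $r=\lfloor\log t/\log(d+1)\rfloor$. After each answered query, our oracle erases the Hamming ball of radius $r$ around it. This ball has at most $(d+1)^r\le t$ points.

A tester can predict these erasures, so we may assume that it never queries an erased point. A deterministic tester is then an *$r$-separated* decision tree: the queries on every root-to-leaf path are at pairwise distance greater than $r$. A nonadaptive tester queries a fixed set of such points.

We use Yao's principle as in [KRV23, Section 9]. It suffices to give a distribution on monotone functions and a distribution on functions that are far with probability at least $6/7$. For every tree of the relevant depth and type, the two resulting distributions on leaves must be at statistical distance less than $1/6$.

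Define
$$\phi(u)=1-\exp(-e^u).$$
For $s:\{0,1\}^d\to\mathbb R$, let $\mathcal I_s$ be the distribution in which the values $f(x)$ are independent bits with means $\phi(s(x))$. We state four lemmas, deduce the lower bounds, and then prove the lemmas.

**Lemma 3.1** (Monotone imitation). *Let $\lambda>0$, and suppose that $s(x)-\lambda|x|$ is monotone. There is a distribution $\mathcal M_s$ on monotone Boolean functions with the following property. For every $r$-separated tree of depth at most $q$, the leaf distributions under $\mathcal M_s$ and $\mathcal I_s$ are at statistical distance at most $0.01+100q^3e^{-\lambda r/2}$.*

**Lemma 3.2** (Matching moments). *For every $n\ge1$, there are distributions $\mu^+$ on $[1,n^4]$ and $\mu^-$ on $[-1,n^4]$ whose moments of order less than $n$ agree. Moreover, $\mu^-(-1)\ge1/12$, and the second moment of $\mu^-$ is bounded by an absolute constant.*

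For $w\in\mathbb R^d$ and $\theta\in\mathbb R$, write $u_{w,\theta}(x)=\sum_iw_i(x_i-\frac12)-\theta$. Let
$$\psi(u)=\frac{e^u}{(1+e^u)^2}=\frac1{2+2\cosh u}.$$
On the real line, $0<\psi\le1/4$ and $\int\psi=1$.

**Lemma 3.3** (Informative queries). *Let $\lambda n^4\le1$, and fix a decision tree that never repeats a query. Draw $\theta$ uniformly from $[-\sqrt d,\sqrt d]$, draw $w\sim(\mu^\pm)^d$, set $s=\lambda u_{w,\theta}$, and draw $f\sim\mathcal I_s$. Let $P^\pm$ be the two leaf distributions. Let $\Psi$ be the expectation, in the experiment with $\mu^+$, of the sum of $\psi(s(x))$ over the queried points $x$. Then the statistical distance between $P^+$ and $P^-$ is at most $48\lambda^2n^8\Psi+4d\,2^{-n}$.*

**Lemma 3.4** (Distance to monotonicity). *For every $C_1$, there is $\varepsilon_0>0$ such that the following holds. Suppose $\sum_iw_i^2\le C_1d$, at least $d/13$ entries of $w$ equal $-1$, and $|\theta|\le\sqrt d$. Let $\Phi:\mathbb R\to[0,1]$ be nondecreasing, with $\Phi(\sqrt d)-\Phi(-\sqrt d)\ge1/2$. If the values $f(x)$ are independent bits with means $\Phi(u_{w,\theta}(x))$, then $f$ is $\varepsilon_0$-far from monotone with probability $1-o(1)$.*

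*Proof of Theorem 1.2.* Let $n=\lceil2L\rceil$ and $\lambda=10\ln d/r=\Theta(L^2/\log t)$. The assumptions on $t$ give $\lambda n^4\le1$ and $\lambda\sqrt d\ge1$. Draw $\theta$ and $w$, and define $s$, as in Lemma 3.3.

For $w\sim(\mu^+)^d$, all weights are at least 1, so $s(x)-\lambda|x|$ is monotone. In this case, draw $f\sim\mathcal M_s$. For $w\sim(\mu^-)^d$, draw $f\sim\mathcal I_s$.

In the second case, the Chernoff and Markov inequalities show that $w$ satisfies the assumptions of Lemma 3.4 with probability at least $0.98$, for a suitable constant $C_1\ge1$. The function $\Phi(u)=\phi(\lambda u)$ also satisfies them, because $\phi(1)-\phi(-1)>1/2$. So $f$ is $\varepsilon_0$-far with probability greater than $6/7$.

Consider an $r$-separated tree of depth $q\le d$. By Lemmas 3.1 and 3.3, the two leaf distributions are at distance at most
$$0.01+o(1)+48\lambda^2n^8\Psi.$$
We always have $\Psi\le q/4$. So the distance is less than $1/6$ unless $q=\Omega(\lambda^{-2}n^{-8})=\Omega(\log^2t/L^{12})$.

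For a nonadaptive tester, each query $x$ is fixed in advance, and averaging over $\theta$ gives $\mathbb E\,\psi(s(x))\le1/(2\lambda\sqrt d)$. The distance is then less than $1/6$ unless $q=\Omega(\sqrt d/(\lambda n^8))=\Omega(\sqrt d\log t/L^{10})$. $\square$

*Proof of Proposition 1.3.* Choose each $w_i$ independently to be $-1$ with probability $1/4$ and $1$ otherwise. Let $f=\mathbf 1\{u_{w,0}>0\}$. By Lemma 3.4, $f$ is $\varepsilon_0$-far with probability $1-o(1)$.

A 1-sided error tester can reject only after seeing $x\le y$ with $f(x)>f(y)$, since otherwise some monotone function gives the same answers. Such a pair requires the weights of the coordinates where $x$ and $y$ differ to have a negative sum. For a fixed pair at distance greater than $r$, this has probability at most $e^{-r/8}$ by Hoeffding's inequality. Hence $q^2e^{-r/8}\ge2/3-o(1)$. $\square$

### 3.1 Proof of Lemma 3.1

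Identify points with subsets of $[d]$. For each $S\subseteq[d]$, draw an independent exponential variable $E_S$ of rate $\nu_S=(e^\lambda-1)^{|S|}$. Note that $\sum_{S\subseteq x}\nu_S=e^{\lambda|x|}$. Let $B(x)=e^{s(x)-\lambda|x|}$, and define
$$f(x)=1\iff E_S\le B(x)\text{ for some }S\subseteq x.$$
Since $B$ is monotone, so is $f$. Let $\mathcal M_s$ be its distribution.

Fix a leaf. Let $Z$ and $O$ be the sets of queries answered 0 and 1 on the path to it. Call the leaf *typical* if $e^{s(y)}\le100q$ for all $y\in Z$ and $e^{s(x)}\ge1/(100q)$ for all $x\in O$. Under $\mathcal I_s$, each answer violates these conditions with probability at most $1/(100q)$. So a typical leaf is reached with probability at least $0.99$.

We now bound the probability of a typical leaf under $\mathcal M_s$ from below. Let $B_S^*$ be the maximum of $B(y)$ over $y\in Z$ containing $S$, or $0$ if there is no such $y$. The function vanishes on $Z$ exactly when $E_S>B_S^*$ for all $S$. This has probability
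$$\exp\Big(-\sum_S\nu_SB^*_S\Big)\ge\prod_{y\in Z}\exp(-e^{s(y)})=\prod_{y\in Z}\big(1-\phi(s(y))\big).$$

Condition on this event. The variables $E_S-B_S^*$ are again independent exponentials of rates $\nu_S$. For $x\in O$, the conditional probability that $f(x)=1$ is $1-e^{-A_x}$, where
$$A_x=\sum_{S\subseteq x}\nu_S\big(B(x)-\min\{B(x),B^*_S\}\big)\ge e^{s(x)}-\sum_{y\in Z}e^{\lambda|x\cap y|}\sqrt{B(x)B(y)}.$$
By separation and typicality, each subtracted term satisfies
$$e^{\lambda|x\cap y|}\sqrt{B(x)B(y)}=e^{(s(x)+s(y))/2}\,e^{-\lambda|x\oplus y|/2}\le e^{s(x)}\cdot100q\,e^{-\lambda r/2}.$$
So $A_x\ge(1-\gamma)e^{s(x)}$, where $\gamma=100q^2e^{-\lambda r/2}$. We may assume $\gamma\le1$. By concavity, $1-e^{-A_x}\ge(1-\gamma)\phi(s(x))$.

The events $f(x)=1$ are all decreasing in the independent variables $E_S-B_S^*$. By Harris's inequality, the probability of their intersection is at least the product of their probabilities. Thus every typical leaf is at least $(1-\gamma)^q\ge1-q\gamma$ times as likely under $\mathcal M_s$ as under $\mathcal I_s$. The statistical distance is at most $0.01+q\gamma$. $\square$

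### 3.2 Proof of Lemma 3.2

By Lagrange interpolation, every polynomial $P$ of degree less than $n$ satisfies
$$P(-1)=\sum_{j=1}^n\alpha_jP(j^4),\qquad\text{where}\quad\alpha_j=\prod_{l\in[n]\setminus\{j\}}\frac{l^4+1}{l^4-j^4}.$$
We factor $|\alpha_j|$ into three products over $l\in[n]\setminus\{j\}$:
$$\prod_l(1+l^{-4})\le3,\qquad\prod_l\frac{l^2}{|l^2-j^2|}=\frac{2\,(n!)^2}{(n-j)!\,(n+j)!}\le2,\qquad\prod_l\frac{l^2}{l^2+j^2}\le2^{1-j}.$$
The last bound holds because each factor with $l<j$ is at most $1/2$. Hence $|\alpha_j|\le12\cdot2^{-j}$.

Let $\alpha_j^+$ and $\alpha_j^-$ be the positive and negative parts of $\alpha_j$. Taking $P=1$ shows that $A:=\sum_j\alpha_j^+=1+\sum_j\alpha_j^-$, and so $1\le A\le12$. Let $\mu^+$ have mass $\alpha_j^+/A$ at $j^4$. Let $\mu^-$ have mass $1/A$ at $-1$ and mass $\alpha_j^-/A$ at $j^4$. The interpolation identity says that their moments of order less than $n$ agree. The second moment of $\mu^-$ is at most $1+12\sum_jj^82^{-j}$. $\square$

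### 3.3 Proof of Lemma 3.3

We damp the probability of each leaf so that it stays bounded when a weight becomes complex. Let $W=n^4$ and $\kappa=48\lambda^2W^2$. Write $\phi_1=\phi$ and $\phi_0=1-\phi$.

**Claim 3.5.** *If $z=u+iv$ and $|v|\le\lambda W$, then $(|\phi_0(z)|+|\phi_1(z)|)\cdot|e^{-\kappa\psi(z)}|\le1$.*

*Proof.* Since $|v|\le1$, we have $\cos v\ge1/2$. Let $a=e^u$. The number $\phi_0(z)$ has modulus $\omega=e^{-a\cos v}$ and argument $-a\sin v$. Therefore
$$|\phi_1(z)|^2=(1-\omega)^2+2\omega\big(1-\cos(a\sin v)\big)\le(1-\omega)^2+\omega a^2v^2.$$
It follows that
$$|\phi_0(z)|+|\phi_1(z)|\le1+\frac{\omega a^2v^2}{2(1-\omega)}\le1+\frac{a^2v^2}{2(e^{a/2}-1)}\le1+24v^2\psi(u).$$
The last step uses $e^{a/2}-1\ge a/2+a^2/8+a^3/48\ge a(1+a)^2/48$.

Next, $|\cosh z|\le\cosh u$ and $\mathrm{Re}\cosh z\ge\frac12\cosh u$. These give $\mathrm{Re}\,\psi(z)\ge\psi(u)/2$. The product in the claim is thus at most $\exp((24v^2-\kappa/2)\psi(u))\le1$. $\square$

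For a leaf $\ell$, define
$$F_\ell(w,\theta)=\prod_{(x,a)}\phi_a(s(x))\,e^{-\kappa\psi(s(x))},$$
where the product is over the query–answer pairs leading to $\ell$. Let $F$ be the vector of these numbers.

Fix $\theta$ and real values for all weights except $w_j=\zeta$. For complex $\zeta$ with $|\zeta|\le2W$, we have $|\mathrm{Im}\,s(x)|\le\lambda W\le1$ for all $x$. So $F$ is holomorphic in $\zeta$ on a neighborhood of this disc. By Claim 3.5 and induction on the tree, $\|F\|_1\le1$ on the disc.

By Cauchy's formula, the Taylor coefficient of $F$ of order $l$ has $\ell_1$ norm at most $(2W)^{-l}$. On $[-W,W]$, the vector $F$ is therefore within $2^{1-n}$ of a polynomial in $\zeta$ of degree less than $n$. Changing the distribution of $w_j$ from $\mu^+$ to $\mu^-$ thus moves $\mathbb EF$ by at most $2^{2-n}$ in $\ell_1$ norm. Let $F^\pm$ be the expectations of $F$ in the two experiments. Changing the weights one at a time gives
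$$\|F^+-F^-\|_1\le4d\,2^{-n}.$$

For real weights, $F_\ell$ is the probability of $\ell$ multiplied by $\exp(-\kappa\sum_x\psi(s(x)))\le1$. Hence $F^-\le P^-$ entrywise, and $\|P^+-F^+\|_1\le\kappa\Psi$. The statistical distance is
$$\sum_\ell\max(P_\ell^+-P_\ell^-,0)\le\|P^+-F^-\|_1\le\kappa\Psi+4d\,2^{-n}.\qquad\square$$

### 3.4 Proof of Lemma 3.4

Let $U(x)$ be the sum of $x_i-\frac12$ over the coordinates with $w_i=-1$. Write $u_{w,\theta}=V-U$. For uniform $x$, the variable $U$ is symmetric and independent of $V$. So
$$\mathbb E_x[U\,\Phi(V-U)]=-\tfrac12\,\mathbb E_x\big[\,|U|\,\big(\Phi(V+|U|)-\Phi(V-|U|)\big)\big].$$
The quantity in the last expectation is nonnegative.

Since $\mathbb EV^2\le(C_1/4+1)d$, there is a constant $C_2$ such that $|V|\le C_2\sqrt d$ with probability at least $1/2$. By the central limit theorem, $|U|\ge(C_2+1)\sqrt d$ with probability bounded below by a positive constant. When both events occur, the quantity is at least $\sqrt d/2$. Hence $\mathbb E_x[U\Phi(V-U)]\le-c_2\sqrt d$ for a constant $c_2>0$.

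Over the choice of $f$, the variable $\mathbb E_x[Uf]$ has this mean and has variance at most $d2^{-d}$. With probability $1-o(1)$, it is at most $-c_2\sqrt d/2$. Every monotone $h$ satisfies $\mathbb E_x[Uh]\ge0$. By Cauchy–Schwarz,
$$\frac{c_2\sqrt d}2\le\mathbb E_x[U(h-f)]\le\frac{\sqrt d}2\sqrt{\Pr_x[h(x)\ne f(x)]}.$$
So $f$ is $c_2^2$-far from monotone. $\square$

## 4 Monotonicity testing with a large erasure budget

In this section, we prove Theorem 1.4. We keep the notation of Sections 2 and 3.

### 4.1 The tester

When $\log t$ exceeds $p_0d$, the subcubes of Algorithm 1 are too small to hide in. We instead use larger subcubes, and learn a smoothing of $f$ in each with the low-degree algorithm of [LMN93].

*Proof of Theorem 1.4, part 1.* Let $m=\min\{d,\,8\log t+\varepsilon\sqrt d\}$, $p=m/d$, and $\rho=p_0/p\le1/2000$. For a subcube $Q$, let $g_Q$ be the result of applying $T_\rho$ to the restriction of $f$ to $Q$, on the free coordinates only.

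Let $\eta=d^{-10}$ and $D=\lceil\ln(2/\eta)/\rho\rceil$. The operator $T_\rho$ multiplies Fourier coefficients of degree $j$ by $(1-\rho)^j$. So the part of $g_Q$ of degree above $D$ has $L_2$ norm at most $\eta/2$. There are at most $(d+1)^D$ other coefficients. Estimating them from $d^{O(D)}$ uniform points of $Q$ gives a function $\tilde g_Q$ with $\|\tilde g_Q-g_Q\|_2\le\eta$, except with probability $\eta$.

The tester draws $d^5$ subcubes from $\mathcal Q_p$. For each subcube $Q$, it computes $\tilde g_Q$, queries one more uniform point $x\in Q$, and records
$$X_Q=\min\{1,|f(x)-\tilde g_Q(x)|\},\qquad\tilde Y_Q=\sum_{i\text{ free}}\mathbb E_{y\in Q}\max(D_i\tilde g_Q(y),0).$$
It rejects if the average of $X_Q$ exceeds $\varepsilon/20$, or if some $\tilde Y_Q$ exceeds $2d\eta$.

First suppose there is no adversary. Define $Y_Q$ like $\tilde Y_Q$, with $g_Q$ in place of $\tilde g_Q$. With probability $1-o(1)$, we have $|\tilde Y_Q-Y_Q|\le2d\eta$ for all the subcubes. Since $p\rho=p_0$, we also have $|\mathbb EX_Q-\Delta|\le2\eta$. So, with probability $1-o(1)$, the average of $X_Q$ is within $\varepsilon/100$ of $\Delta$.

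If $f$ is monotone, then $Y_Q=0$, and $\Delta\le\varepsilon/1000$ by Lemma 2.2. The tester accepts. If $\Delta>\varepsilon/12$, the tester rejects.

In the remaining case, $f$ is $\varepsilon$-far and Lemma 2.4 applies. For $Q=Q(M,z)$, the identities (1) give
$$\mathbb E_M[D_ig_Q(z)\mid i\in M]=\frac{1-\rho}{1-p_0}D_ig(z).$$
By Jensen's inequality,
$$\mathbb EY_Q\ge\frac p2\sum_i\mathbb E_z\max(D_ig(z),0)\ge\frac{p\,\varepsilon\delta_k}2\ge d^{-3}.$$
Since $Y_Q\le d$, we have $Y_Q\ge d^{-3}/2$ with probability at least $d^{-4}/2$. With probability $1-o(1)$, some sampled subcube has this property, and the tester rejects.

The number of queries satisfies $\log q=O(L^2m/(\varepsilon\sqrt d))$, as claimed. It remains to apply Lemma 2.5, with $C$ sufficiently large.

- If $m<d$, then $\log q\le m/16$ and $\log t\le m/8$. With probability $1-o(1)$, all the subcubes have dimension at least $m/2$. Finally, $tq^22^{-m/2}=o(1)$.
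- If $m=d$, then every subcube is the whole domain, and the assumption on $t$ gives $tq^22^{-d}=o(1)$. $\square$

### 4.2 Lower bound and impossibility

*Proof of Theorem 1.4, parts 2 and 3.* Let $s(x)=\lambda(|x|-d/2)$, where $1/\sqrt d\le\lambda\le1$. We compare $\mathcal M_s$ with $\mathcal I_s$.

Consider the hypercube edges along coordinate 1 whose remaining coordinates have Hamming weight within $1/\lambda$ of $(d-1)/2$. These edges are disjoint, and they cover an $\Omega(1/(\lambda\sqrt d))$ fraction of the domain. At their endpoints, $|s|\le2$. Under $\mathcal I_s$, each of them violates monotonicity independently, with probability at least $\phi(-2)(1-\phi(2))$.

By a Chernoff bound, there is a constant $c_3\in(0,1]$ such that $f\sim\mathcal I_s$ is $c_3/(\lambda\sqrt d)$-far from monotone with probability $1-o(1)$. Set $\lambda=c_3/(\varepsilon\sqrt d)$, which is in the allowed range if $c\le c_3$. By Lemma 3.1, an $r$-separated tree of depth at most $e^{\lambda r/6}/10$ has leaf distributions at distance at most $0.11<1/6$. Taking $r=\lfloor\log t/\log(d+1)\rfloor$ proves part 2.

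For part 3, we have $t\ge2^{0.9d}$. A ball of radius $r=\lfloor d/10\rfloor$ then has at most $t/2$ points. The oracle erases this ball around each answered query. It spends the rest of its budget erasing the domain in a fixed order.

After $O(2^{c\sqrt d/\varepsilon})$ queries, everything is erased. So every deterministic tester is equivalent to an $r$-separated tree of that depth. For small enough $c$, this depth is less than $e^{\lambda r/6}/10=2^{\Omega(\sqrt d/\varepsilon)}$. Hence no tester exists. $\square$

**Remark 4.1.** For $\varepsilon$ below a small multiple of $1/\sqrt d$, testing is impossible even when $t=1$. We adapt the sortedness construction of [KRV23]. Write $x=(x_1,x')$. Set $f(x)=0$ if $|x'|<\lfloor d/2\rfloor$ and $f(x)=1$ if $|x'|>\lfloor d/2\rfloor$. For each remaining $x'$, choose the pair $(f(0,x'),f(1,x'))$ independently.

In the positive distribution, the pair is uniform in $\{00,01,11\}$, and $f$ is monotone. In the negative distribution, it is $10$ with probability $1/3$ and $01$ otherwise. Then $f$ is $\Omega(1/\sqrt d)$-far from monotone with probability $1-o(1)$. Each individual value has the same distribution in both cases. An oracle that erases the other endpoint of every queried pair therefore makes the two views identical.
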